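\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Rational klt varieties without smooth rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $n\ge2$ and every $g\ge0$ we construct a rational projective variety of dimension $n$, with quotient singularities and ample canonical divisor, that contains no smooth curve of genus at most $g$. This gives a negative answer to Zhuang's question whether every rationally connected klt variety of dimension at least three contains a smooth rational curve. In every dimension $n\ge2$ we also construct rational klt varieties that are not covered by smooth curves of genus at most $g$.
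\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension at least three. If $X$ is smooth and rationally connected, then a general very free map $\bP^1\to X$ is an embedding \cite[II.3.14]{Kol96}, so $X$ is covered by smooth rational curves. The same argument applies to a singular variety whose smooth locus contains a very free curve. By recent work of Xu \cite{Xu26} and of Chen and Tseng \cite[Corollary 6.2]{CT26}, extending the theorem of Keel and McKernan \cite{KM99} for surfaces, this includes all klt Fano varieties.

Without the Fano condition, rational curves may be forced through the singular points, and it is not clear that any of them is smooth. Zhuang \cite{Zhu16} classified the surfaces with quotient singularities and non-pseudo-effective canonical divisor that have no smooth rational curve, and found further rational examples with $K_X\sim_\bQ0$. He then asked whether every rationally connected klt variety of dimension at least three contains a smooth rational curve. Karzhemanov's preprint \cite{Kar17} treats the corresponding question for normal varieties. It presents examples of large dimension inside moduli spaces of vector bundles, but does not address whether they are klt. We show that the answer to Zhuang's question is no, already for rational fourfolds with quotient singularities.

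\begin{thm*}
Let $n\ge2$ be even and let $g\ge0$. Then there is a projective variety $X$ of dimension $n$ such that
\begin{enumerate}
\item $X$ is rational;
\item $X$ has only abelian quotient singularities, and $K_X$ is ample;
\item $X$ contains no smooth projective curve of genus at most $g$.
\end{enumerate}
\end{thm*}

More precisely, every curve of geometric genus at most $g$ on $X$ has a point with at least two branches (Theorem \ref{thm:main}). The obstruction is global, since the singularities of $X$ are toric and so every point lies on a smooth curve germ. We do not know whether such varieties exist in odd dimension. There we prove a weaker statement: for every $n\ge2$ there is a rational klt $n$-fold with no smooth curve of genus at most $g$ through a very general point (Theorem \ref{thm:all}).

Products of surfaces never give examples. If $f:\bP^1\to S$ is birational onto its image, then $t\mapsto(f(t),f(\gamma t))$ embeds $\bP^1$ in $S\times S$ for general $\gamma\in\mathrm{PGL}_2$, because the second coordinate separates the branches of the first. We prevent this by twisting the product. We construct rational surfaces on which a cyclic group acts with only one fixed point, and on which curves of small genus pass repeatedly through that point. We then let the group of a cyclic cover of each factor act on all later factors. A branch with nontrivial monodromy in one factor is forced to the fixed point in the later ones, so two such branches cannot be separated.

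Our surfaces are obtained by blowing up the double points of a configuration of rational curves and contracting a chain, as for Coble surfaces and the examples in \cite[Section 3]{Zhu16}. For earlier rational varieties with quotient singularities and ample canonical divisor, see \cite{Kol08,HK12}.

Section 2 contains the construction of the surfaces and the proof of the main theorem. Section 3 gives the examples in arbitrary dimension and two questions that remain open.

\smallskip

\paragraph*{\bf Conventions}
The ground field is $\bC$. Curves are projective and, unless stated otherwise, irreducible. We write $\nu:C^\nu\to C$ for the normalization of a curve and $g(C)$ for the genus of $C^\nu$, which we call the genus of $C$. The branches of $C$ at $p$ are the points of $\nu^{-1}(p)$. A very general point is one outside a suitable countable union of proper closed subsets. The group of $m$-th roots of unity is $\mu_m$.

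\section{Proof of the main theorem}

We begin with the standard logarithmic adjunction inequality for curves that move. Inequalities of this kind are the basis of the study of algebraic hyperbolicity for open surfaces, see \cite{Che01}.

\begin{lem}\label{lem:adj}
Let $V$ be a smooth projective variety and $D$ a simple normal crossing divisor on $V$. Then there is a countable union of proper closed subsets of $V$ that contains every curve $C\not\subset D$ violating the inequality
\begin{equation}\label{eq:adj}
(K_V+D)\cdot C\le 2g(C)-2+\#\nu^{-1}(D).
\end{equation}
In particular, if $V$ is a surface, then only countably many curves violate it.
\end{lem}

\begin{proof}
Stratifying the Hilbert scheme of $V$ and normalizing, we obtain countably many smooth projective families of curves $\mathcal C\to U$ over smooth varieties, with morphisms $F:\mathcal C\to V$, such that the normalization of every curve $C\not\subset D$ occurs as a fiber. We may assume that $F$ maps each fiber birationally onto its image and that $\Sigma=F^{-1}(D)_{\mathrm{red}}$ is finite \'etale over $U$. Both sides of \eqref{eq:adj} are then constant in each family.

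Suppose that $F$ is dominant. After cutting $U$ by general hyperplanes, we may assume that $F$ is also generically finite. Pulling back logarithmic forms of top degree gives $K_{\mathcal C}+\Sigma\sim F^*(K_V+D)+R$ with $R\ge0$. Intersecting with a general fiber gives \eqref{eq:adj}. Hence the curves violating \eqref{eq:adj} lie in the images of the non-dominant maps $F$.
\end{proof}

We now construct the surfaces. Fix $g\ge0$ and $m\ge2$, and put
\[
h=4g+5,\qquad d=mh,\qquad c=m(d+2).
\]
Choose an integer $b\equiv-1\pmod m$ with
\begin{equation}\label{eq:b}
b\ge c+4m+8+4mg+2d,
\end{equation}
and put $a=b+2$. Let $W=\bP^1\times\bP^1$ with coordinates $(x,y)$, let $W^0=(\bC^*)^2$, and let $\Delta=W\setminus W^0$, so that $K_W\sim-\Delta$. The group $\mu_m$ acts by $(x,y)\mapsto(\zeta x,\zeta y)$. The action is free outside the four nodes of $\Delta$, which we call the \emph{corners}. Consider the graphs
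\[
C_1:\ y=x^a,\qquad C_2:\ x=y^{-b},\qquad C_3:\ y=\frac{xP(x^m)}{Q(x^m)},
\]
where $P$ and $Q$ are very general polynomials of degrees $d$ and $d+2$. They are $\mu_m$-invariant smooth rational curves. If $x$ and $y$ have degrees $u$ and $v$ on a curve $C\subset W$, then
\begin{equation}\label{eq:int}
C_1\cdot C=au+v,\quad C_2\cdot C=u+bv,\quad C_3\cdot C=cu+v,\quad \Delta\cdot C=2(u+v).
\end{equation}

The curve $C_1$ meets $\Delta$ only at $(0,0)$ and $(\infty,\infty)$, and $C_2$ meets $\Delta$ only at $(\infty,0)$ and $(0,\infty)$. They meet each other transversally in $ab+1$ points of $W^0$. The curve $C_3$ passes through $(0,0)$, where it is transversal to $C_1$, and through $(\infty,0)$, where it is transversal to $C_2$. The functions $yQ(x^m)-xP(x^m)$ span a linear system without base points on $W^0$. So by Bertini's theorem $C_1+C_2+C_3$ has simple normal crossings.

Let $\sigma:Y\to W$ be the blowup of those nodes of $C_1+C_2+C_3$ that lie in $W^0$, and let $D_j$ be the strict transform of $C_j$. Then $D=D_1+D_3+D_2$ is a chain containing all four corners. By \eqref{eq:int},
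\[
D_1^2=a-ab-c,\qquad D_2^2=2b-ab-bc-1,\qquad D_3^2=c+1-a-bc,
\]
and these numbers are at most $-2$. By Artin's criterion \cite[Theorem 2.3]{Art62} there is a birational morphism $\pi:Y\to S$ onto a normal projective surface that contracts exactly $D$, to a cyclic quotient singularity $p$. The group $\mu_m$ acts on $S$.

\begin{lem}\label{lem:S}
The action of $\mu_m$ on $S\setminus\{p\}$ is free, and $K_S$ is ample.
\end{lem}

\begin{proof}
The first assertion holds because all the corners lie on $D$. For the second, the divisor $A=K_W+\frac12(C_1+C_2+C_3)$ is ample, and $K_Y+\frac12D=\sigma^*A$. Thus $\pi^*K_S=\sigma^*A+M$ with $M$ supported on $D$. Since $M\cdot D_j=-A\cdot C_j<0$, every $D_j$ has positive coefficient in $M$.

A curve on $Y$ that is not contained in $D$ either has positive degree with respect to $\sigma^*A$, or is $\sigma$-exceptional and meets $D$. So $K_S$ is positive on every curve. Moreover $K_S^2=\pi^*K_S\cdot\sigma^*A\ge A^2>0$, and Nakai's criterion applies.
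\end{proof}

For a subgroup $H\subset\mu_m$, we also write $p$ for the image of $p$ in $S/H$. We call a curve on $S/H$ \emph{special} if it is the image of a $\sigma$-exceptional curve or of a component of $\Delta$. There are finitely many special curves, and each has two branches at $p$. Indeed, a $\sigma$-exceptional curve has trivial stabilizer and meets $D$ in two points, while a component of $\Delta$ contains two corners, both fixed by $H$.

The other curves of small genus have many branches at $p$. Let $C\subset W$ be a curve not contained in $\Delta+C_1+C_2+C_3$. We call a point of $C^\nu$ \emph{simple} if it lies over $W^0$ and has multiplicity exactly one in $\nu^*(C_1+C_2+C_3)$. At a simple point, the lift $C^\nu\to Y$ meets $D$ transversally.

\begin{lem}\label{lem:simple}
Let $B\subset S/H$ be a curve of genus at most $g$ that is not special. Let $C\subset W$ be the birational transform of a component of its preimage in $S$. Then $C^\nu$ has at least $d$ simple points.
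\end{lem}

\begin{proof}
Let $s$ be the number of simple points. If $x$ is constant on $C$, then $C$ meets $C_2$ transversally in $b$ points of $W^0$, at most two of which lie on $C_1+C_3$. So $s\ge b-2\ge d$. Assume from now on that $x$ is not constant on $C$.

Suppose first that $C$ violates \eqref{eq:adj} for the pair $(W,C_1+C_2)$. The functions $x^{1+mi}$, $0\le i\le d$, are linearly independent on $C$. Hence the linear series on $C^\nu$ defined by the functions $yQ(x^m)-xP(x^m)$ has a moving part of degree at least $d$. A general member of this moving part is reduced and avoids $\nu^{-1}(\Delta+C_1+C_2)$, so $s\ge d$ for general $P,Q$. By Lemma \ref{lem:adj} the curves $C$ under consideration belong to a countable set that does not depend on $P,Q$. As $P,Q$ are very general, we have $s\ge d$ for all of them.

Now suppose that $C$ satisfies \eqref{eq:adj} for $(W,C_1+C_2)$. A point of $\nu^{-1}(C_1+C_2)$ is simple, or lies over $\Delta$, or has multiplicity at least two in $\nu^*(C_1+C_2+C_3)$. Therefore
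\[
(C_1+C_2-\Delta)\cdot C\le 2g(C)-2+s+\Delta\cdot C+\tfrac12(C_1+C_2+C_3)\cdot C.
\]
The map $C^\nu\to B^\nu$ is the quotient by the stabilizer of $C$ in $H$. It has degree at most $m$ and is unramified at the points over $W^0$. So $2g(C)-2\le2mg+m\,\Delta\cdot C$ by the Hurwitz formula. Using \eqref{eq:int}, \eqref{eq:b} and $u+v\ge1$, we get
\begin{align*}
s&\ge\tfrac12(C_1+C_2-C_3)\cdot C-(m+2)\,\Delta\cdot C-2mg\\
&=\tfrac12\bigl((a+1-c)u+bv\bigr)-(2m+4)(u+v)-2mg\\
&\ge\bigl(\tfrac12(b-c)-2m-4\bigr)(u+v)-2mg\ \ge\ d.\qedhere
\end{align*}
\end{proof}

Next we choose the function whose roots will define our cyclic covers. Put $Z=S/\mu_m$. We regard rational functions on $Z$ as functions on $Y$ and on each $S/H$.

\begin{lem}\label{lem:phi}
There is a rational function $\varphi$ on $Z$ with $\operatorname{div}\varphi=\ell\,\Gamma-\Gamma'$, where $\ell>0$ and $\Gamma,\Gamma'$ are reduced ample divisors without common components, such that
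\begin{enumerate}
\item $p\in\Gamma\setminus\Gamma'$, and $(Z,\Gamma+\Gamma')$ is locally analytically a toric surface with a part of its toric boundary;
\item no special curve of $Z$ is contained in $\Gamma+\Gamma'$, and each of them meets $\Gamma'\setminus\Gamma$ in at least $h$ points;
\item there are integers $c_1,c_2,c_3>0$ such that the divisor of $\varphi$ on $Y$ equals $\sum c_jD_j$ near $D\cap\sigma^{-1}(W^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $m\ge2$, the singular points of $Y/\mu_m$ are exactly the images of the four corners. Near each corner there are analytic coordinates in which the action is diagonal and $D$ consists of one or both axes. Let $Z'$ be the minimal resolution of $Y/\mu_m$, with induced map $\tau:Z'\to Z$. Then $F=\tau^{-1}(p)_{\mathrm{red}}$ is a chain of smooth rational curves, whose two ends lie over the corners $(\infty,\infty)$ and $(0,\infty)$.

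The divisor $-(K_{Z'}+F)$ has degree one on each end of $F$ and degree zero on the other components. On a resolution of a rational surface singularity, a relatively nef line bundle is relatively generated \cite[Theorem 12.1]{Lip69}. So $|\tau^*L-K_{Z'}-F|$ is base point free for a sufficiently ample Cartier divisor $L$ on $Z$. A general member $\tilde\Gamma$ is smooth, contains the transform of no special curve, and meets $F$ transversally in two points, one general point of each end.

Put $\Gamma=\tau(\tilde\Gamma)$. Then $\Gamma\sim L-K_Z$ is ample and $K_{Z'}+F+\tilde\Gamma=\tau^*(K_Z+\Gamma)$. Thus $(Z,\Gamma)$ is log canonical and $\Gamma$ has two branches at $p$. Such a germ is the quotient of $\bC^2$, with its two axes, by a diagonal cyclic group \cite[Section 3.3]{Kol13}.

Choose $\ell$ so that $\ell\,\Gamma$ is a very ample Cartier divisor of degree at least $h$ on each special curve. Let $\Gamma'\in|\ell\,\Gamma|$ be general, and let $\varphi$ be a function with divisor $\ell\,\Gamma-\Gamma'$. Then (1) and (2) follow from Bertini's theorem. Finally, $\varphi$ is regular and vanishes at $p$, and the strict transform of $\Gamma+\Gamma'$ on $Y$ meets $D$ only at two corners. This gives (3).
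\end{proof}

The following proposition is the property of $S$ that we need. It has to apply to multiple covers as well, since a curve in a product need not project birationally to the factors.

\begin{prop}\label{prop:key}
Every sufficiently large prime $k$ has the following property. Let $H\subset\mu_m$ be a subgroup, $B$ a smooth curve of genus at most $g$, and $f:B\to S/H$ a nonconstant morphism. Then $f^*\varphi$ is a well defined nonzero rational function, and there are distinct points $t,t'\in B$ with
\[
f(t)=f(t'),\qquad k\nmid\operatorname{ord}_t f^*\varphi,\qquad k\nmid\operatorname{ord}_{t'}f^*\varphi.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:phi}(2), $\varphi$ restricts to a nonzero rational function on the normalization of each special curve of each $S/H$. Take $k$ larger than the orders of the zeros and poles of these finitely many functions, and larger than $c_1,c_2,c_3$.

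Let $B_0$ be the normalization of $f(B)$. Its genus is at most $g$. Call a point of $B_0$ \emph{twisted} if the order of $\varphi$ there is prime to $k$. We claim that $\varphi$ is a nonzero rational function on $B_0$, and that there are at least $h$ twisted points, of which at least two lie over $p$.

If $f(B)$ is special, then $\varphi$ vanishes at two branches over $p$, and it has at least $h$ poles by Lemma \ref{lem:phi}(2). All these points are twisted. If $f(B)$ is not special, let $C$ be as in Lemma \ref{lem:simple}. By Lemma \ref{lem:phi}(3), the order of $\varphi$ at a simple point of $C^\nu$ is one of the $c_j$. The map $C^\nu\to B_0$ has degree at most $m$ and is unramified at the simple points. Their images are therefore at least $d/m=h$ twisted points, all lying over $p$. This proves the claim.

Let $e$ be the degree of $B\to B_0$. If $e=1$, take two twisted points over $p$. If $e\ge2$, it is enough to find a twisted point having two preimages whose ramification indices are prime to $k$. Suppose that there is none. Then each twisted point has at most one unramified preimage, hence at most $1+\frac{e-1}2$ preimages. So it contributes at least $\frac{e-1}2$ to the degree of the ramification divisor. The Hurwitz formula gives
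\[
h\cdot\frac{e-1}{2}\le2g-2+2e\le(2g+2)(e-1),
\]
contradicting $h=4g+5$.
\end{proof}

We can now define the varieties of the main theorem. Write $n=2r$. We choose surfaces $S_1,\dots,S_r$ and primes $k_1,\dots,k_{r-1}$ inductively. Given $k_1,\dots,k_{i-1}$, carry out the above construction with
\[
m=m_i=2k_1\cdots k_{i-1},
\]
and add the subscript $i$ to the resulting objects $S$, $Z$, $x$, $y$, $\varphi$, $\ell$, $\Gamma$, $\Gamma'$. If $i<r$, choose a prime $k_i\nmid m_i\ell_i$ for which Proposition \ref{prop:key} holds on $S_i$.

For $i<r$, let $T_i$ be the normalization of $S_i$ in the field $\bC(x_i,y_i,w_i)$, where
\[
w_i^{k_i}=\varphi_i(x_i,y_i).
\]
Put $T_r=S_r$. For $i<r$ the cyclic cover $T_i\to S_i$ is totally ramified over the preimage of $\Gamma_i+\Gamma_i'$, which contains $p$. Hence every $T_i$ has exactly one point $p_i$ over $p$.

The group $G=\mu_{k_1}\times\dots\times\mu_{k_{r-1}}$ is cyclic, since the $k_i$ are distinct. As $\varphi_i$ is $\mu_{m_i}$-invariant, we can let $(\zeta_1,\dots,\zeta_{r-1})\in G$ act on $T_i$ by
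\[
x_i\mapsto\zeta_1\cdots\zeta_{i-1}\,x_i,\qquad y_i\mapsto\zeta_1\cdots\zeta_{i-1}\,y_i,\qquad w_i\mapsto\zeta_iw_i,
\]
omitting the last formula when $i=r$. By Lemma \ref{lem:S},
\begin{equation}\label{eq:fix}
\text{if $i<j$, then $p_j$ is the only point of $T_j$ fixed by $\mu_{k_i}$.}
\end{equation}
We define
\[
V=T_1\times\dots\times T_r,\qquad X=V/G.
\]

\begin{lem}\label{lem:X}
$X$ is a rational projective variety with abelian quotient singularities and ample canonical divisor.
\end{lem}

\begin{proof}
The functions
\[
x_i'=\frac{x_i}{w_1\cdots w_{i-1}},\qquad y_i'=\frac{y_i}{w_1\cdots w_{i-1}}\qquad(1\le i\le r)
\]
are $G$-invariant. Let $K$ be the field that they generate over $\bC$. We have $\varphi_i\in\bC(x_i^{m_i},y_i/x_i)$, and
\[
x_i^{m_i}=(x_i')^{m_i}\prod_{j<i}\varphi_j^{m_i/k_j},\qquad \frac{y_i}{x_i}=\frac{y_i'}{x_i'}.
\]
So $\varphi_i\in K$ for all $i$, by induction. It follows that $\bC(V)=K(w_1,\dots,w_{r-1})$ has degree at most $|G|$ over $K$. Since $G$ acts faithfully, $K=\bC(V)^G=\bC(X)$. This field is generated by $2r=\dim X$ elements, so $X$ is rational.

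The finite morphism $X\to Z_1\times\dots\times Z_r$ is \'etale outside the pullbacks of the divisors $\Gamma_i+\Gamma_i'$. By Lemma \ref{lem:phi}(1), every analytic germ of $X$ is thus a normal finite cover of a simplicial toric germ, branched only along the toric boundary. Such a cover is obtained by passing to a sublattice of finite index. It is therefore again simplicial toric, that is, an abelian quotient singularity.

The map $S_i\to Z_i$ is \'etale in codimension one. So for $i<r$ the divisor $K_{T_i}$ is the sum of the pullbacks of $K_{S_i}$ and of $(1-\frac1{k_i})(\Gamma_i+\Gamma_i')$. By Lemmas \ref{lem:S} and \ref{lem:phi}, $K_V$ is ample. The group $G$ acts freely on $T_r\setminus\{p_r\}$, so $V\to X$ is \'etale in codimension one, and $K_X$ is ample too.
\end{proof}

The main theorem follows from Lemma \ref{lem:X} and the next result.

\begin{thm}\label{thm:main}
Every curve of genus at most $g$ on $X$ has a point with at least two branches.
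\end{thm}

\begin{proof}
Let $B$ be the normalization of such a curve. Choose a component of its preimage in $V$, with normalization $\tilde B$ and stabilizer $G'\subset G$. Then $B=\tilde B/G'$. Write
\[
q=(q_1,\dots,q_r):\tilde B\to T_1\times\dots\times T_r
\]
for the natural map, and let $i$ be the smallest index for which $q_i$ is not constant. The group $G'$ acts on $S_i$ through a subgroup $H\subset\mu_{m_i}$, so $q_i$ induces a nonconstant morphism $f:B\to S_i/H$.

Let $t\ne t'$ be the points given by Proposition \ref{prop:key}, with $k=k_i$ if $i<r$ and with any large prime if $i=r$. Since $f(t)=f(t')$, they have preimages $\tilde t,\tilde t'\in\tilde B$ with the same image in $S_i$. We show that $q(\tilde t)=q(\tilde t')$. Then $t$ and $t'$ have the same image in $X$, as required.

For $j<i$ the map $q_j$ is constant. If $i=r$ we are done, because $T_r=S_r$. So assume $i<r$. The order of $\varphi_i$ at $t$ is prime to $k_i$, whereas $\varphi_i=w_i^{k_i}$ on $\tilde B$. Hence $k_i$ divides the ramification index of $\tilde B\to B$ at $\tilde t$, and therefore divides the order of the stabilizer of $\tilde t$ in $G'$. As $G$ is cyclic, this stabilizer contains $\mu_{k_i}$. The same holds for $\tilde t'$. Thus $\mu_{k_i}$ fixes both $q(\tilde t)$ and $q(\tilde t')$.

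In particular, $q_i(\tilde t)$ and $q_i(\tilde t')$ are fixed points of $\mu_{k_i}$ with the same image in $S_i=T_i/\mu_{k_i}$, so they are equal. For $j>i$ we have $q_j(\tilde t)=q_j(\tilde t')=p_j$ by \eqref{eq:fix}.
\end{proof}

\section{Examples and questions}

The variety $X$ of the previous section is a tower of fibrations in rational surfaces. One cannot reach odd dimensions by adding a one-dimensional step at either end of the tower. A normal variety fibered in rational curves has smooth general fibers, and a rationally connected fibration over $\bP^1$ has a section \cite{GHS03}. The following construction works in every dimension, but it only controls curves through a very general point.

\begin{example}\label{ex:all}
Let $n\ge2$ and $g\ge0$, put $\delta=4(2g+n)$, and choose a prime $N>n\delta$. Note that $N>4n+4$. Let $\zeta$ be a primitive $N$-th root of unity, and let $H_i\subset\bP^n$ be the hyperplane defined by
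\[
\lambda_i=\sum_{j=0}^n\zeta^{ij}x_j\qquad(i\in\bZ/N\bZ).
\]
Any $n+1$ of these forms are independent, by the Vandermonde determinant. Let $\cI$ be the ideal sheaf generated by $\prod_j\lambda_j$ and the $N$ forms $\prod_{j\ne i}\lambda_j^2$. Let $\sigma:Y\to\bP^n$ be the normalized blowup of $\cI$. Write $E$ for its reduced exceptional divisor, $A$ for the pullback of the hyperplane class, and $D=\sum D_i$ for the strict transform of $\sum H_i$.

The map $\sigma$ is an isomorphism over points lying on at most one $H_i$. Near a point lying on exactly the hyperplanes $H_i$ with $i\in J$, where $|J|\ge2$, the ideal $\cI$ is monomial. There $\sigma$ is given by subdividing the orthant of $\mathbb R^J$ into the domains of linearity of
\[
\min\Bigl(|w|,\ \min_{i\in J}2(|w|-w_i)\Bigr),\qquad |w|=\sum_{i\in J}w_i.
\]
These are the smooth cones $\{2w_i\ge|w|\}$, spanned by $e_i$ and the $e_i+e_j$ with $j\neq i$, and the central cone $\{2w_i\le|w|\text{ for all }i\}$, spanned by all the $e_i+e_j$ with $i\ne j$. It follows that
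\[
\cI\cO_Y=\cO_Y(-2E),\qquad D\sim NA-2E,\qquad K_Y\sim-(n+1)A+E.
\]
Every nonzero lattice point of the central cone has $|w|\ge2$, so $Y$ has canonical singularities. The $D_i$ are disjoint, lie in the smooth locus of $Y$, and map isomorphically to the $H_i$. The restriction of $E$ to $D_i$ consists of $N-1$ hyperplanes, so $D_i$ has normal bundle $\cO(2-N)$.

The divisor
\[
L=(N-2)A+D\sim(2N-2)A-2E
\]
is base point free, because $\cI(2N-2)$ is globally generated. It is trivial on $D$. It is positive on every curve not contained in $D$: use the first expression if the curve is not contracted by $\sigma$, and the second if it is. So a multiple of $L$ defines a birational morphism $Y\to X_0$ that contracts each $D_i$ to a point $p_i$ and is an isomorphism elsewhere. Since
\[
K_Y+\Bigl(1-\frac n{N-2}\Bigr)D\sim_\bQ\frac{N-2n-2}{2(N-2)}\,L,
\]
the variety $X_0$ is klt and $K_{X_0}$ is ample.

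Let $\mu_N$ act on $\bP^n$ by $x_j\mapsto\zeta^jx_j$. It permutes the $H_i$ cyclically. It acts freely outside the $n+1$ coordinate points, and these lie on no $H_i$. The action lifts to $X_0$, and we put $X=X_0/\mu_N$. This is a projective klt variety with ample canonical divisor. It is rational, being birational to the toric variety $\bP^n/\mu_N$. All the $p_i$ have the same image $p\in X$.
\end{example}

\begin{thm}\label{thm:all}
For every $n\ge2$ and $g\ge0$ there is a rational projective klt variety of dimension $n$, with ample canonical divisor, such that no smooth curve of genus at most $g$ passes through a very general point.
\end{thm}

\begin{proof}
Take $X$ as in Example \ref{ex:all}, and suppose that $B\subset X$ is such a curve. Let $\tilde B$ be the normalization of its preimage in $X_0$, which may be disconnected. It maps to $Y$, and birationally onto a $\mu_N$-invariant, possibly reducible, curve $C\subset\bP^n$.

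Since $B$ is smooth, it has at most one branch at each point of $X$. So the cover $\tilde B\to B$ of degree $N$ has at most $n+1$ branch points, and at most $N$ points of $\tilde B$ lie over $D$. Apply Lemma \ref{lem:adj} to the components of $\tilde B$ on a resolution of $Y$ that is an isomorphism near $D$. As $Y$ is canonical and $K_Y+D\sim_\bQ(\frac N2-n-1)A+\frac12D$, we get
\[
\frac N4\deg C\le(K_Y+D)\cdot\tilde B\le N(2g-2)+N(n+1)+N=N(2g+n).
\]
Hence $\deg C\le\delta$, and $C$ is cut out as a set by forms of degree at most $\delta$.

The curve $C$ contains a very general point $(a_0:\dots:a_n)$. The rational normal curve $R$ given by $t\mapsto(a_0:a_1t:\dots:a_nt^n)$ meets $C$ at the $N>n\delta$ points with $t\in\mu_N$. Therefore $R\subset C$. Since $R$ is invariant and $\mu_N$ permutes the components of $C$ transitively, $C=R$.

For general $a_j$, the polynomial $\sum a_jt^j$ has $n$ distinct roots, no two of which differ by a factor in $\mu_N$. So $R$ meets $H_0$ in $n$ points, which lie on no other $H_i$ and belong to different $\mu_N$-orbits. They give $n\ge2$ branches of $B$ at $p$, a contradiction.
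\end{proof}

The varieties of Example \ref{ex:all} do not settle the odd-dimensional case. For $n=3$, the fiber of $\sigma$ over a triple point of $\sum H_i$ consists of three rational curves. Each meets $D$ transversally in one point, and its image in $X$ is smooth. So the following part of Zhuang's question remains open.

\begin{que}
Is there a rationally connected projective klt variety of odd dimension, in particular a threefold, that contains no smooth rational curve?
\end{que}

Zhuang suggested looking for examples among quotients of Calabi--Yau varieties. Our proof of Proposition \ref{prop:key} uses an ample branch divisor to control multiple covers, and does not seem to adapt to that setting.

\begin{que}
Is there a rationally connected projective klt variety $X$ of dimension at least three, with $K_X\sim_\bQ0$, that contains no smooth rational curve?
\end{que}

\end{document}
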